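```latex
\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{parskip}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\x}{\bm{x}}
\newcommand{\va}{\bm{a}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
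\newcommand{\vw}{\bm{w}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cl}{\mathrm{cl}_M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Learning Neural Networks with Distribution Shift:\\ A Short Proof via Ridge Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Chandrasekaran, Klivans, Lee and Stavropoulos \cite{CKLS25}: a class of functions that is approximately represented by a kernel can be learned efficiently in the framework of Testable Learning with Distribution Shift (TDS learning). Our learner compares one sum of squared kernel values with a threshold and then runs kernel ridge regression. When the threshold equals the ridge parameter, the two steps fit together through the Pythagorean theorem, and no uniform convergence or spectral concentration is needed.

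The proof also gives a stronger statement. The hypercontractivity assumption disappears, and the test error improves from $\opt+\lambda+5\eps$ to $\lambda+5\eps$. The same learner recovers the second theorem of \cite{CKLS25}, on strictly subexponential training marginals.
\end{abstract}

\section{Introduction}

A predictor trained on one distribution may be useless on another, and without test labels the failure can go unnoticed. In TDS learning \cite{KSV24}, the learner inspects unlabeled test data and may decline to predict. If it does predict, it has to be accurate, whatever the test distribution is.

Chandrasekaran, Klivans, Lee and Stavropoulos \cite{CKLS25} extended this model to regression. Their main theorem turns a low-norm kernel representation of a class into an efficient TDS learner, and it yields a polynomial-time algorithm for sigmoid networks with one hidden layer. Its proof uses four samples. Two of them define a feature map, and the other two are used to compare covariance matrices of that map up to relative error. Rademacher bounds carry estimates from one sample to another, and a hypercontractivity assumption makes the covariance matrices concentrate. We show that all of these steps can be omitted.

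\noindent\textbf{Regression Setting.} Let $\D$ and $\D'$ be the training and test distributions on $\R^d\times\R$, with marginals $\D_{\x}$ and $\D'_{\x}$ on $\R^d$. The loss of $h:\R^d\to\R$ is $\Loss_{\D}(h)=(\E_{(\x,y)\sim\D}[(y-h(\x))^2])^{1/2}$. For a class $\F$ of functions, put
\[
\opt=\min_{f\in\F}\Loss_{\D}(f),\qquad \lambda=\min_{f\in\F}\bigl[\Loss_{\D}(f)+\Loss_{\D'}(f)\bigr].
\]

\begin{definition}[TDS Regression \cite{CKLS25}]
Consider an algorithm that draws i.i.d.\ examples from $\D$ and from $\D'_{\x}$, and then rejects, or accepts and returns a function $h$. We call it a TDS learner with test error $\alpha$ and failure probability $\delta$ if both conditions below hold.
\begin{enumerate}
\item (Soundness) The event that it accepts and $\Loss_{\D'}(h)>\alpha$ has probability at most $\delta$.
\item (Completeness) When $\D_{\x}=\D'_{\x}$, it rejects with probability at most $\delta$.
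\end{enumerate}
\end{definition}
In \cite{CKLS25}, ``excess error $\eps$'' means test error $\opt+\lambda+\eps$.

\subsection{Our Results}

Suppose that the training marginal lies in a ball on which a kernel $\K$ satisfies $\K(\x,\x)\le A$. Suppose also that on this ball each $f\in\F$ is within $\eps$ of a kernel predictor of squared norm at most $B$, and that all labels lie in $[-M,M]$ (Assumption~\ref{as:bounded}). Theorem~3.6 of \cite{CKLS25} further requires $\D_{\x}$ to be hypercontractive, with parameters $C,\ell\ge1$ (see \eqref{eq:hyper}). It gives a TDS learner with test error $\opt+\lambda+5\eps$ and running time
\begin{equation}\label{eq:oldtime}
O(T)\cdot\poly\bigl(d,1/\eps,(\log(1/\delta))^{\ell},A,B,C^\ell,2^\ell,M\bigr),
\end{equation}
where $T$ is the cost of one evaluation of $\K$. Our Theorem~\ref{thm:main} has weaker hypotheses, a smaller error bound, and a running time within \eqref{eq:oldtime}. Table~\ref{tab} compares the two.

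\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
 & \cite[Theorem 3.6]{CKLS25} & Theorem~\ref{thm:main}\\
\midrule
Training marginal & bounded and hypercontractive & bounded\\
Test error & $\opt+\lambda+5\eps$ & $\lambda+5\eps$\\
Samples & $(AB)^9M^8\eps^{-12}(C\log(1/\delta))^{O(\ell)}$ & $O\bigl((AB+M^2)^2\eps^{-4}\log(1/\delta)\bigr)$\\
Testing step & generalized eigenvalue problem & one double sum\\
Training step & constrained convex program & one linear system\\
\bottomrule
\end{tabular}
\caption{TDS regression for bounded training marginals, with $\delta\le 1/2$.}\label{tab}
\end{table}

The coefficient of $\lambda$ cannot be lowered. To see this, take $\F=\{0\}$, equal marginals, training labels $0$, and independent uniform signs as test labels. Then $\lambda=1$ and every $h$ has test loss at least $1$.

The whole proof consists of Lemma~\ref{lem:conc} and Section~\ref{sec:kernel}, and nothing later is needed for it. Section~\ref{sec:unbounded} applies the same learner to unbounded marginals, which \cite[Theorem 4.6]{CKLS25} treats with a separate algorithm. Since Theorem~3.6 of \cite{CKLS25} is phrased as a statement about a particular algorithm, Appendix~\ref{app} also proves it for that algorithm, with its original parameters.

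\subsection{Our Techniques}

\noindent\textbf{An Additive Test Suffices.} Write $p_{\vu}$ for the kernel predictor with weight vector $\vu$, and let $S,S'$ be the training and test samples. The relative-error test of \cite{CKLS25} is needed there because their coefficient vectors have no known bound in Euclidean norm. We measure error in the norm of the kernel's Hilbert space instead, where a bound is part of the hypothesis. Our test certifies that
\[
\|p_{\vu}\|_{S'}^2\le\|p_{\vu}\|_S^2+\mu\|\vu\|^2\qquad\text{for all }\vu .
\]
This follows from the Cauchy--Schwarz inequality as soon as the two empirical second-moment tensors are $\mu$-close. Their distance is an explicit sum of squared kernel values, and without shift it is small because two averages of the same bounded vector are close.

\noindent\textbf{Ridge Regression Controls the Same Quantity.} The right-hand side above is the square of the norm in which ridge regression with parameter $\mu$ is an orthogonal projection. Hence the ridge solution is close on $S'$ to \emph{every} low-norm predictor that fits the training sample. This statement is deterministic. To pass from samples to distributions, we then have to estimate only two scalar averages. The minimizer defining $\opt$ never enters the argument.

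\subsection{Related Work}

\noindent\textbf{Learning with Distribution Shift.} The closest work is \cite{CKLS25}, which contains the only earlier proof of the theorem that we know. We take from it the formulation, the radius check, and the clipping of the output. Its relative-error concentration lemma is adapted from \cite{GSSV24}. For classification, TDS learners built from separate training and discrepancy-testing phases appear in \cite{CKK24}. Stavropoulos \cite{Sta26} recently removed the $\opt$ term for $\pm1$ labels by training a multiaccurate predictor. Our bound $\lambda+5\eps$ is a regression counterpart of that result, with the normal equations in the role of multiaccuracy.

\noindent\textbf{Discrepancy and Kernel Tests.} Our ingredients are classical. Mansour, Mohri and Rostamizadeh \cite{MMR09} introduced the discrepancy distance, which for the squared loss is the operator norm of a difference of second moments. They, and Cortes and Mohri \cite{CM11}, used it to analyze kernel ridge regression under shift. Our statistic is the Hilbert--Schmidt norm of the same difference, that is, the maximum mean discrepancy of Gretton et al.\ \cite{GBRSS12} for the kernel $\K^2$. Comparisons between the test covariance and the regularized training covariance also appear in statistical analyses of ridge regression under covariate shift \cite{MPW23,Wan23}. What we add is the pairing of this test with this estimator in Lemma~\ref{lem:transfer}, and the resulting proof of the TDS guarantee.

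\noindent\textbf{Efficient Learning of Neural Networks.} Kernel representations of sigmoids and of networks were developed, without shift, in \cite{SSS11,ZLJ16,GKKT17}. They enter both our theorem and that of \cite{CKLS25} as a hypothesis.

\section{Preliminaries}

We write $\|g\|_{\D}=(\E_{\x\sim\D_{\x}}[g(\x)^2])^{1/2}$. For a sample $S$ with labeled version $\bar S$, the quantities $\|g\|_S$ and $\Loss_{\bar S}(g)$ refer to the empirical distribution. The map $\cl$ sends a real number to the nearest point of $[-M,M]$. It is $1$-Lipschitz, and $|y-\cl(s)|\le|y-s|$ when $|y|\le M$. As usual, functions are taken to be measurable, and running time counts arithmetic operations.

\noindent\textbf{Kernels.} A positive definite symmetric kernel has the form $\K(\x,\x')=\ip{\psi(\x)}{\psi(\x')}$, where $\psi$ maps $\R^d$ into a real Hilbert space $\HH$. For $\vv\in\HH$, let $p_{\vv}(\x)=\ip{\vv}{\psi(\x)}$, so that $p_{\vv}(\x)^2\le\|\vv\|^2\K(\x,\x)$. In the Hilbert space $\HH\otimes\HH$ we have $\ip{\vu\otimes\vu}{\vw\otimes\vw}=\ip{\vu}{\vw}^2$, and we define
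\[
\Sigma_S=\E_{\x\sim S}[\psi(\x)\otimes\psi(\x)],\qquad\text{so that}\qquad \|p_{\vu}\|_S^2=\ip{\Sigma_S}{\vu\otimes\vu}.
\]

\noindent\textbf{Concentration.} Our only probabilistic tool is a standard bound on averages. For bounded vectors it is Hoeffding's inequality in Hilbert space \cite{Pin94}, up to constants. We include the usual moment proof.

\begin{lemma}[Concentration of Averages]\label{lem:conc}
Let $t\ge1$ be an integer, and let $\xi_1,\dots,\xi_n,\xi'_1,\dots,\xi'_n$ be i.i.d.\ vectors in a Hilbert space with $\E\|\xi_1\|^{2t}\le b^{2t}$. Let $\bar\xi$ and $\bar\xi'$ be the averages of the $\xi_i$ and of the $\xi_i'$. Then each of $\|\bar\xi-\bar\xi'\|$ and $\|\bar\xi-\E\xi_1\|$ exceeds $4b\sqrt{t/n}$ with probability at most $4^{-t}$.
\end{lemma}

\begin{proof}
The vectors $\zeta_i=\xi_i-\xi_i'$ are independent and symmetric, and $\E\|\zeta_i\|^{2t}\le(2b)^{2t}$. Expand $\|\sum_i\zeta_i\|^{2t}$ into terms $\ip{\zeta_{i_1}}{\zeta_{i_2}}\cdots\ip{\zeta_{i_{2t-1}}}{\zeta_{i_{2t}}}$. By symmetry, a term has mean zero unless its $2t$ positions can be split into pairs with equal indices. At most $(2t-1)!!\,n^t\le(tn)^t$ terms can be so split, and each has mean at most $(2b)^{2t}$ by the Cauchy--Schwarz and H\"older inequalities. Thus $\E\|\bar\xi-\bar\xi'\|^{2t}\le(2b\sqrt{t/n})^{2t}$. By Jensen's inequality, $\E\|\bar\xi-\E\xi_1\|^{2t}$ is no larger. Now apply Markov's inequality.
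\end{proof}

\section{Bounded Training Marginals}

\subsection{TDS Regression via Ridge Regression}\label{sec:kernel}

The following is Assumption~3.5 of \cite{CKLS25} with hypercontractivity deleted.

\begin{assumption}\label{as:bounded}
For a kernel $\K$ as above, $\eps\in(0,1)$ and $A,B,M,R\ge1$, the following hold.
\begin{enumerate}
\item For each $f\in\F$, some $\vv\in\HH$ with $\|\vv\|^2\le B$ satisfies $|f(\x)-p_{\vv}(\x)|\le\eps$ whenever $\|\x\|_2\le R$.
\item The marginal $\D_{\x}$ is supported on the ball $\{\|\x\|_2\le R\}$, and $\K(\x,\x)\le A$ on this ball.
\item Under both $\D$ and $\D'$, the label lies in $[-M,M]$.
\end{enumerate}
\end{assumption}

\begin{theorem}[TDS Learning via Ridge Regression]\label{thm:main}
If Assumption~\ref{as:bounded} holds and $\delta\in(0,1)$, then Algorithm~\ref{alg} is a TDS learner for $\F$ with test error $\lambda+5\eps$ and failure probability $\delta$. It draws $n=O((AB+M^2)^2\eps^{-4}\log(3/\delta))$ examples from each distribution and runs in time $O(n^2T+nd+n^3)$, where $T$ is the cost of evaluating $\K$.
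\end{theorem}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{TDS Regression via Ridge Regression}\label{alg}
\KwIn{A kernel $\K$, numbers $A,B,M,R,\eps,\delta$, and examples from $\D$ and $\D'_{\x}$}
Set $\mu=\eps^2/B$, \ $t=\lceil\log_4(3/\delta)\rceil$, \ $n=\lceil 256\,t\,(AB+M^2)^2/\eps^4\rceil$.\;
Draw $\bar S=((\x_i,y_i))_{i\le n}$ from $\D$ and $S'=(\x'_i)_{i\le n}$ from $\D'_{\x}$.\;
\textbf{Reject} if $\|\x_i'\|_2>R$ for some $i$.\;
\textbf{Reject} if $\frac1{n^2}\sum_{i,j}\bigl[\K(\x_i,\x_j)^2-2\K(\x_i,\x'_j)^2+\K(\x'_i,\x'_j)^2\bigr]>\mu^2$.\;
Solve $(G+n\mu I)\va=\vy$, where $G_{ij}=\K(\x_i,\x_j)$ and $\vy=(y_i)_{i\le n}$.\;
\textbf{Accept} and return $h=\cl\circ\hat p$, where $\hat p(\x)=\sum_i a_i\K(\x_i,\x)$.\;
\end{algorithm}

Expanding the square shows that the double sum in the algorithm equals $\|\Sigma_{S'}-\Sigma_S\|^2$. The matrix $G$ is positive semidefinite, so $\va$ is well defined. We regard $\hat p$ and $h$ as functions of $\bar S$ alone, defined even when the algorithm rejects. The next lemma holds for arbitrary samples.

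\begin{lemma}[Transfer Lemma]\label{lem:transfer}
If $\|\Sigma_{S'}-\Sigma_S\|\le\mu$, then for all $\vu,\vv\in\HH$,
\begin{align}
\|p_{\vu}\|_{S'}^2&\le\|p_{\vu}\|_S^2+\mu\|\vu\|^2,\label{eq:test}\\
\|\hat p-p_{\vv}\|_{S'}^2&\le\Loss_{\bar S}(p_{\vv})^2+\mu\|\vv\|^2.\label{eq:transfer}
\end{align}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\|p_{\vu}\|_{S'}^2-\|p_{\vu}\|_S^2=\ip{\Sigma_{S'}-\Sigma_S}{\vu\otimes\vu}\le\mu\|\vu\|^2$, which is \eqref{eq:test}.

Next let $\hat\vv=\sum_ia_i\psi(\x_i)$ and $\vu=\hat\vv-\vv$, so that $p_{\vu}=\hat p-p_{\vv}$. The linear system says that $y_i-\hat p(\x_i)=n\mu a_i$, and therefore $\E_{\bar S}[(y-\hat p(\x))\,p_{\vu}(\x)]=\mu\ip{\hat\vv}{\vu}$. When we substitute $\vv=\hat\vv-\vu$ and expand, the cross terms cancel:
\[
\Loss_{\bar S}(p_{\vv})^2+\mu\|\vv\|^2
=\Bigl(\Loss_{\bar S}(\hat p)^2+\mu\|\hat\vv\|^2\Bigr)+\Bigl(\|p_{\vu}\|_S^2+\mu\|\vu\|^2\Bigr).
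\]
The first bracket is nonnegative, and the second is at least $\|p_{\vu}\|_{S'}^2$ by \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The parameters are chosen so that $4^{-t}\le\delta/3$, and so that $4b\sqrt{t/n}\le\eps^2$ for every $b\le4(AB+M^2)$.

\noindent\textbf{Soundness.} Let $f\in\F$ attain $\lambda$, and let $p=p_{\vv}$ be its approximator from Assumption~\ref{as:bounded}. We have $(y-p(\x))^2\le2M^2+2AB$ under $\D$, and $(h-\cl\circ f)^2\le4M^2$ everywhere. Apply Lemma~\ref{lem:conc} to these two scalar quantities, in the second case after conditioning on $\bar S$, which fixes $h$. With probability at least $1-2\delta/3$,
\begin{equation}\label{eq:scalars}
\Loss_{\bar S}(p)\le\Loss_{\D}(p)+\eps
\qquad\text{and}\qquad
\|h-\cl\circ f\|_{\D'}\le\|h-\cl\circ f\|_{S'}+\eps .
\end{equation}
If this happens and the algorithm accepts, then
\begin{align*}
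\|h-\cl\circ f\|_{\D'}
&\le\|\hat p-f\|_{S'}+\eps &&\text{by \eqref{eq:scalars}, as $\cl$ is $1$-Lipschitz,}\\
&\le\|\hat p-p\|_{S'}+2\eps &&\text{as $S'$ lies in the ball,}\\
&\le\Loss_{\bar S}(p)+3\eps &&\text{by \eqref{eq:transfer}, as $\mu\|\vv\|^2\le\eps^2$,}\\
&\le\Loss_{\D}(f)+5\eps &&\text{by \eqref{eq:scalars}, as $\D_{\x}$ lies in the ball.}
\end{align*}
The test labels lie in $[-M,M]$, so $\Loss_{\D'}(\cl\circ f)\le\Loss_{\D'}(f)$. The triangle inequality now gives
\[
\Loss_{\D'}(h)\le\Loss_{\D'}(f)+\Loss_{\D}(f)+5\eps=\lambda+5\eps .
\]

\noindent\textbf{Completeness.} If $\D_{\x}=\D'_{\x}$, the radius check passes almost surely. Moreover, $\Sigma_S$ and $\Sigma_{S'}$ are independent averages of $n$ copies of $\psi(\x)\otimes\psi(\x)$, a vector of norm $\K(\x,\x)\le A$. By Lemma~\ref{lem:conc}, with probability at least $1-\delta/3$ we have $\|\Sigma_{S'}-\Sigma_S\|\le4A\sqrt{t/n}\le\eps^2/B=\mu$.

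\noindent\textbf{Runtime.} The algorithm computes $n$ norms and $O(n^2)$ kernel values, and solves one $n\times n$ linear system.
\end{proof}

\subsection{Applications}

The results of \cite{CKLS25} for bounded marginals come from inserting the representation bounds of their Appendix~C into their Theorem~3.6. The same bounds can be inserted into Theorem~\ref{thm:main}, so those results hold without hypercontractivity. We do not reprove those bounds. For one hidden layer of sigmoids with unit-norm weights, the kernel of \cite{SSS11} gives a direct argument.

\begin{corollary}[Sigmoid Networks]
Let $\sigma(s)=1/(1+e^{-s})$ and $W\ge1$. Let $\F$ consist of the networks $\sum_ic_i\sigma(\vw_i\cdot\x)$, of any width, with $\|\vw_i\|_2\le1$ and $\sum_i|c_i|\le W$. For any training marginal on the unit ball and labels in $[-M,M]$, the class $\F$ has a TDS learner with test error $\lambda+\eps$ and running time $\poly(d,W,M,1/\eps,\log(1/\delta))$.
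\end{corollary}

\begin{proof}
Let $\psi(\x)=(2^{-j/2}\x^{\otimes j})_{j\ge0}$ on the unit ball and $\psi(\x)=0$ elsewhere. On the ball, $\K(\x,\x')=(1-\x\cdot\x'/2)^{-1}$, so we may take $A=2$. The Taylor series $\sigma(s)=\sum_j\beta_js^j$ has radius of convergence $\pi>\sqrt2$, and hence $\sum_j2^j\beta_j^2$ is a finite constant. On the ball, $\sigma(\vw\cdot\x)=p_{\vv}(\x)$ for $\vv=(2^{j/2}\beta_j\vw^{\otimes j})_{j\ge0}$. Thus Assumption~\ref{as:bounded} holds with $B=O(W^2)$ for every $\eps$, and we apply Theorem~\ref{thm:main} with $\eps/5$.
\end{proof}

\section{Unbounded Distributions}\label{sec:unbounded}

For unbounded marginals we follow \cite{CKLS25} in playing the growth of a uniform approximator against the tails of $\D_{\x}$. We bound the error outside the region of approximation by one polynomial, in the spirit of sandwiching \cite{KSV24}. Inequality \eqref{eq:test} then controls that polynomial on the test sample, so no further test is required.

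\subsection{Additional Preliminaries}

Fix constants $C_0>0$ and $\gamma\in(0,1]$. The marginal $\D_{\x}$ is \emph{$\gamma$-strictly subexponential} if $\Pr[|\vw\cdot\x|>s]\le2\exp(-C_0s^{1+\gamma})$ for all unit vectors $\vw$ and all $s\ge0$. Integrating the tail gives $(\E|\vw\cdot\x|^j)^{1/j}\le C_1j^{1/(1+\gamma)}$ for all $j\ge1$, with a constant $C_1\ge1$. By Minkowski's inequality, every matrix $W$ with $k$ orthonormal rows then satisfies
\begin{equation}\label{eq:moments}
\bigl(\E\|W\x\|_2^{2j}\bigr)^{1/(2j)}\le C_1\sqrt k\,(2j)^{1/(1+\gamma)} .
\end{equation}
We also use the extremal property of the Chebyshev polynomials $T_j$.

\begin{fact}[Chebyshev; see \cite{Riv90}]\label{fact:cheb}
If a real univariate polynomial $P$ of degree at most $\ell$ has $|P|\le b$ on $[-1,1]$, then $|P(s)|\le b\,|T_\ell(s)|\le b\,(2|s|)^\ell$ for all real $s$ with $|s|\ge1$.
\end{fact}

\subsection{TDS Regression via Uniform Approximation}

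\begin{assumption}\label{as:unbounded}
For $\eps\in(0,1)$, numbers $r,M,R\ge1$, an integer $k\ge1$ and an even integer $\ell$, the following hold.
\begin{enumerate}
\item For each $f\in\F$ there are a matrix $W$ with $k$ orthonormal rows and a polynomial $p$ of degree at most $\ell$ such that $|f(\x)|\le r$ and $|f(\x)-p(\x)|\le\eps$ whenever $\|W\x\|_2\le R$.
\item The marginal $\D_{\x}$ is $\gamma$-strictly subexponential, and all labels lie in $[-M,M]$.
\item We have $2^\ell\ge2(r+2M)/\eps$ and $R\ge4C_1\sqrt k\,(2\ell)^{1/(1+\gamma)}$.
\end{enumerate}
\end{assumption}

Items 1 and 2 follow from Assumption~4.5 of \cite{CKLS25}, where $\ell=g\,R\log R$ for a quantity $g\ge1$ depending on $\F$ and $\eps$ (we round $\ell$ up to an even integer). Item 3 makes explicit the choice of a large radius, which \cite{CKLS25} make inside their proof. It holds once $R$ is at least $\log_2(2(r+2M)/\eps)$ and $R^\gamma/\log R$ exceeds a constant times $kg$. Thus $R=(kg\log(4rM/\eps))^{O(1/\gamma)}$ suffices.

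\begin{theorem}[TDS Learning via Uniform Approximation]
If Assumption~\ref{as:unbounded} holds and $\delta\in(0,1)$, then $\F$ has a TDS learner with test error $\lambda+5\eps$, failure probability $\delta$ and running time $(d\ell\log(3/\delta))^{O(\ell)}$.
\end{theorem}

\begin{proof}
Let $f$ attain $\lambda$, with $W$ and $p$ as in the assumption. Put $\eps'=\eps/2$ and $r'=r+2M$, and define
\[
q(\x)=r'\,(2\|W\x\|_2/R)^\ell .
\]
This is a polynomial of degree $\ell$. By \eqref{eq:moments} and item 3, $\|q\|_{\D}\le r'2^{-\ell}\le\eps'$. If $\|W\x\|_2>R$, then Fact~\ref{fact:cheb}, applied to $s\mapsto p(sR\x/\|W\x\|_2)$, gives $|p(\x)|\le(r+1)(2\|W\x\|_2/R)^\ell$. At such points, $q(\x)$ is therefore at least $M+|p(\x)|$ and at least $2M$. Consequently, for all $\x\in\R^d$ and $|y|\le M$,
\begin{equation}\label{eq:envelope}
|\cl(f(\x))-\cl(p(\x))|\le\eps+q(\x),\qquad |y-p(\x)|\le|y-f(\x)|+\eps+q(\x).
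\end{equation}

\noindent\textbf{The kernel.} Take the features $\psi_\alpha(\x)=\prod_{i:\alpha_i>0}\sqrt2\,T_{\alpha_i}(x_i)$, indexed by multi-indices with $\|\alpha\|_1\le\ell$. They form an orthonormal basis of the polynomials of degree at most $\ell$ under the product arcsine distribution on $[-1,1]^d$. On this cube, $|p|$ and $q$ are at most $r'(2\sqrt d)^\ell$. So both have coefficient vectors of squared norm at most $B:=r'^2(4d)^\ell$. There are at most $(d+1)^\ell$ features, and $\psi_\alpha(\x)^2\le8^\ell(1+\|\x\|_2^{2\ell})$ by Fact~\ref{fact:cheb}. Using \eqref{eq:moments} for the identity matrix, with $t=\lceil\log_4(3/\delta)\rceil$, we obtain
\[
\bigl(\E_{\D_{\x}}[\K(\x,\x)^{2t}]\bigr)^{1/(2t)}\le A:=(8d+8)^\ell\bigl(1+(4C_1\ell t\sqrt d)^{2\ell}\bigr).
\]
Run Algorithm~\ref{alg} with this $\K,A,B$, with $\eps'$ in place of $\eps$, and without the radius check.

\noindent\textbf{Soundness.} We have $(y-p(\x))^2\le2M^2+2B\K(\x,\x)$ and $q(\x)^2\le B\K(\x,\x)$. By Lemma~\ref{lem:conc}, with probability at least $1-\delta$, both bounds in \eqref{eq:scalars} hold with $\eps'$, and also $\|q\|_S^2\le\|q\|_{\D}^2+\eps'^2$. If the algorithm accepts, then \eqref{eq:test} gives $\|q\|_{S'}^2\le3\eps'^2$. By \eqref{eq:envelope} and \eqref{eq:transfer},
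\[
\|h-\cl\circ f\|_{\D'}\le\|\hat p-p\|_{S'}+\eps+3\eps'\le\Loss_{\D}(p)+\eps+5\eps'\le\Loss_{\D}(f)+2\eps+6\eps' .
\]
As before, this yields $\Loss_{\D'}(h)\le\lambda+5\eps$.

\noindent\textbf{Completeness.} The earlier argument applies, since Lemma~\ref{lem:conc} needs only the moment bound on $\K(\x,\x)$.

\noindent\textbf{Runtime.} By item 3, each of $r'$, $M$ and $1/\eps'$ is at most $2^\ell$. Hence $n$ and $T$ are both $(d\ell t)^{O(\ell)}$.
\end{proof}

\appendix

\section{Analysis of the Original Algorithm}\label{app}

Theorem~\ref{thm:main} does not depend on this appendix. Here we show that our soundness argument also covers Algorithm~1 of \cite{CKLS25}, and we check the completeness of its more demanding test. For the latter we use their hypercontractivity assumption: for some $C,\ell\ge1$,
\begin{equation}\label{eq:hyper}
\E_{\D_{\x}}[p_{\vv}(\x)^{2j}]\le(Cj)^{2\ell j}\,\|p_{\vv}\|_{\D}^{2j}\qquad\text{for all $\vv\in\HH$ and all integers $j\ge1$.}
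\end{equation}
We take $\delta\le1/2$, as we may. With $c$ a large universal constant, that algorithm sets
\[
m=c\,\frac{(ABM)^4}{\eps^4}\log\frac1\delta,\qquad
N=c\,m^2\,\frac{ABC}{\eps^4}\Bigl(4C\log\frac4\delta\Bigr)^{4\ell+1},\qquad
\eta=\frac{\eps^2}{50AB}.
\]
It draws training and test samples $\bar S,S'$ of size $m$, and unlabeled training and test samples $U,U'$ of size $N$. It rejects if a test point lies outside the ball of radius $R$. Let $V$ be the span of $\psi(S\cup S')$. By solving a generalized eigenvalue problem, the algorithm accepts exactly when $\|p_{\vu}\|_{U'}^2\le(1+\eta)\|p_{\vu}\|_U^2$ for all $\vu\in V$. It returns $h=\cl\circ\hat p$, where $\hat p=p_{\hat\vv}$ minimizes $\Loss_{\bar S}$ over vectors of squared norm at most $B$ in the span of $\psi(S)$. Both computations have size polynomial in $m$ and $N$, which gives the running time \eqref{eq:oldtime}.

\begin{proposition}
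Under Assumption~\ref{as:bounded} and \eqref{eq:hyper}, this algorithm is a TDS learner with test error $\lambda+5\eps$ and failure probability $\delta$.
\end{proposition}

\begin{proof}
Let $t=\lceil\log_4(6/\delta)\rceil$, so that $2\le t\le2\log(4/\delta)$.

\noindent\textbf{Soundness.} Put $\tau=\eps^2/(10B)$. Apply Lemma~\ref{lem:conc} on each of the four samples to $\psi(\x)\otimes\psi(\x)$, replaced by zero outside the ball. Except with probability $4\cdot4^{-t}$, acceptance implies that $\|\Sigma_S-\Sigma_U\|$ and $\|\Sigma_{S'}-\Sigma_{U'}\|$ are at most $8A\sqrt{t/m}\le\tau$. Since $\|p_{\vu}\|_U^2\le A\|\vu\|^2$, every $\vu\in V$ then satisfies
\[
\|p_{\vu}\|_{S'}^2\le\|p_{\vu}\|_S^2+(2\tau+\eta A)\|\vu\|^2\le\|p_{\vu}\|_S^2+\frac{\eps^2}{4B}\|\vu\|^2 .
\]
This extends to all $\vu\in\HH$, because projecting $\vu$ onto $V$ preserves $p_{\vu}$ on $S\cup S'$ and does not increase $\|\vu\|$. For the same reason, $(\hat p(\x_i))_i$ is the nearest point to $(y_i)_i$ in the convex set $\{(p_{\vv}(\x_i))_i:\vv\in\HH,\ \|\vv\|^2\le B\}$. Projection onto a convex set is a contraction, so $\|\hat p-p_{\vv}\|_S\le\Loss_{\bar S}(p_{\vv})$ whenever $\|\vv\|^2\le B$. Taking $\vu=\hat\vv-\vv$, we get
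\[
\|\hat p-p_{\vv}\|_{S'}^2\le\Loss_{\bar S}(p_{\vv})^2+\eps^2 .
\]
This replaces \eqref{eq:transfer} in the proof of Theorem~\ref{thm:main}. The bounds \eqref{eq:scalars} fail with probability at most $2\cdot4^{-t}$, and the rest of that proof is unchanged.

\noindent\textbf{Completeness.} Condition on $S$ and $S'$. Let the coordinates of $\vz(\x)\in\R^r$, with $r\le2m$, be an $L^2(\D_{\x})$-orthonormal basis of $\{p_{\vu}:\vu\in V\}$. Functions in this finite-dimensional space that have norm zero vanish on $U\cup U'$ almost surely, so we may assume $r\ge1$. Let $\vz_1,\dots,\vz_N$ be the values of $\vz$ on $U$, and let $Z=\frac1N\sum_i\vz_i\vz_i^\top-I$. Since $(1+\eta/3)/(1-\eta/3)\le1+\eta$, it suffices to show that $\|Z\|_{\mathrm{op}}\le\eta/3$ except with probability $4^{-t}$. The same bound then holds for $U'$.

Symmetrizing with random signs in the Schatten $2t$-norm and expanding the trace gives
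\[
\E\|Z\|_{\mathrm{op}}^{2t}\le\E\tr Z^{2t}\le\Bigl(\frac2N\Bigr)^{2t}\sum\E\prod_{j=1}^{2t}\ip{\vz_{i_j}}{\vz_{i_{j+1}}},\qquad i_{2t+1}=i_1,
\]
where the sum is over the tuples $(i_1,\dots,i_{2t})$ whose positions can be split into pairs with equal indices. Let $\kappa=(2Ct)^{2\ell}$. By \eqref{eq:hyper} and Minkowski's inequality, $\ip{\vz_i}{\vz_i}$ has $L^{2t}$ norm at most $\kappa r$. For $i\ne i'$, conditioning on $\vz_{i'}$ and using \eqref{eq:hyper} again shows that $\ip{\vz_i}{\vz_{i'}}$ has $L^{2t}$ norm at most $\kappa\sqrt r$. A tuple with $s$ distinct indices has at least $s-1$ factors of the second kind. By H\"older's inequality it contributes at most $\kappa^{2t}r^{(3t+1)/2}(\sqrt r)^{t-s}$.

There are at most $t^t$ pairings. Given one, assign indices to its $t$ pairs in turn. Each pair takes one of at most $N$ new indices, or one of at most $t$ old indices at the price of a factor $\sqrt r$. Since $N+t\sqrt r\le2N$ and $(3t+1)/2\le7t/4$,
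\[
\E\|Z\|_{\mathrm{op}}^{2t}\le\Bigl(\frac2N\Bigr)^{2t}t^t(2N)^t\kappa^{2t}r^{7t/4}=\Bigl(\frac{8t\kappa^2r^{7/4}}{N}\Bigr)^t .
\]
Finally, $m^{1/4}\ge AB$ gives $N\ge c\,t\kappa^2m^{7/4}/(2500\eta^2)$. For large $c$, the last display is therefore at most $(\eta/6)^{2t}$, and Markov's inequality finishes the proof.
\end{proof}

\end{document}
```

The source uses the label macro `\etalchar`, so add `\newcommand{\etalchar}[1]{$^{#1}$}` to the preamble before compiling.
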